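\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[K-polystability of M\"obius arrangements]{On K-polystability for M\"obius arrangements on products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
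\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
In every dimension $n$, we classify the K-polystable log Fano pairs on $(\pr^1)^n$ whose boundary components have total degree at most two. The coefficients and the configuration of the components are arbitrary, and the answer is a finite list of explicit inequalities. As an application, we find the exact range of angles of K\"ahler--Einstein cone metrics on $\pr^n$ along the discriminant of binary forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The base field $\Bbbk$ is algebraically closed of characteristic zero. Over $\C$, a log Fano pair carries a weak K\"ahler--Einstein metric exactly when it is K-polystable \cite[Theorem 1.6]{LXZ}. To find the possible cone angles along given divisors, one must therefore decide K-polystability for all coefficients at once. This is hard when there is no large group action. Fujita \cite{ha} did it for hyperplane arrangements in $\pr^n$. Li and Sun \cite{LS} treated a conic in $\pr^2$ and the diagonal in $\pr^1\times\pr^1$, where the critical coefficients are $3/4$ and $1/2$. Fujita \cite{maeda} then obtained these two values algebraically. He stressed the need for methods of this kind, with a view to the question of Cheltsov and Rubinstein \cite{CR} on asymptotically log del Pezzo pairs. His argument follows sequences of point blowups and is confined to surfaces.

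We introduce a method which works in all dimensions and uses no symmetry of the boundary. Let $X:=(\pr^1)^n$ and $[n]:=\{1,\dots,n\}$. For $I\subset[n]$, let $\pi_I\colon X\to X_I:=(\pr^1)^I$ be the projection. The prime divisors $D\subset X$ of total degree at most two are
\[
(z_i=q)\quad(q\in\pr^1)\qquad\text{and}\qquad (z_j=g(z_i))\quad(i\neq j,\ g\in\PGL(2)).
\]
We put $\ind D:=\{i\}$ and $\ind D:=\{i,j\}$, respectively. A \emph{M\"obius arrangement} is a finite sum $\Delta=\sum a_DD$ of such divisors with $a_D\in\Q_{>0}$. No transversality is assumed. The multidegree of $-(K_X+\Delta)$ is given by $\lambda_i:=2-\sum_{\ind D\ni i}a_D$. We set
\[
\lambda_I:=\sum_{i\in I}\lambda_i,\qquad
h_I:=\frac{1}{2^{|I|}}\int_{[-1,1]^I}\Bigl|\sum_{i\in I}\lambda_ix_i\Bigr|\,dx .
\]

A \emph{line of $\Delta$} is a curve $C\subset X_I$, with $|I|\geq2$, which maps isomorphically onto every factor and for which $\pi_I^{-1}(C)$ is an intersection of components of $\Delta$. For such a line $C$ and for a point $p\in X_I$, let $m_C$ and $m_p$ be the multiplicities of $\Delta$ along $\pi_I^{-1}(C)$ and $\pi_I^{-1}(p)$. If $p\in C$, let $\tau_{C,p}$ be the sum of the $a_D$ such that $\ind D\subset I$ and $D$, viewed on $X_I$, is tangent to $C$ at $p$ without containing $C$.

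\begin{definition}\label{test_dfn}
The following prime divisors over $X$ are the \emph{test divisors}.
\begin{enumerate}
\item For a line $C\subset X_I$ of $\Delta$, the divisor $F_C$ obtained by blowing up $\pi_I^{-1}(C)$.
\item Let $p\in X_I$ with $I\neq\emptyset$. Let $I_1,\dots,I_s\subset I$ be disjoint ($s\geq0$), and let $C_l\subset X_{I_l}$ be lines of $\Delta$ through the images $p_l$ of $p$. Take affine coordinates $z_i$ ($i\in I$) centered at $p$ in which each $C_l$ is the diagonal, and take $i_l\in I_l$. The divisor $F_{p;C_1,\dots,C_s}$ is obtained by the weighted blowup with weight $2$ on $z_j-z_{i_l}$ for $j\in I_l\setminus\{i_l\}$, and weight $1$ on $z_i$ for the remaining $i\in I$. For $s=0$ we write $F_p$.
\end{enumerate}
We call $F_p$ \emph{toric} if $\Delta$ is preserved by a $\G_m$-action which is trivial on the factors outside $I$ and is given by $z_i\mapsto tz_i$ ($i\in I$) in some affine coordinates centered at $p$.
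\end{definition}

Let $A$ be the log discrepancy with respect to $(X,\Delta)$, and let $S$ be the expected vanishing order (see \S\ref{K_section}). We will show that
\begin{equation}\label{table}
\begin{aligned}
A(F_C)&=|I|-1-m_C, & S(F_C)&=\lambda_I/2-h_I,\\
A(F_p)&=|I|-m_p, & S(F_p)&=\lambda_I/2,
\end{aligned}
\end{equation}
and that $F=F_{p;C_1,\dots,C_s}$ satisfies
\begin{equation}\label{table2}
A(F)=A(F_p)+\sum_{l}\bigl(A(F_{C_l})-\tau_{C_l,p_l}\bigr),\quad
S(F)=S(F_p)+\sum_lS(F_{C_l}).
\end{equation}
In particular, only finitely many pairs $(A(F),S(F))$ occur.

\begin{thm}\label{mainthm}
Let $\Delta$ be a M\"obius arrangement such that $(X,\Delta)$ is a log Fano pair, and let $F$ run through the test divisors.
\begin{enumerate}
\item\label{main1} We have
\[
\min\{1,\delta(X,\Delta)\}=\min\Bigl\{1,\ \min_F\frac{A(F)}{S(F)}\Bigr\}.
\]
In particular, $(X,\Delta)$ is K-semistable if and only if $A(F)\geq S(F)$ for all $F$.
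\item\label{main2} The pair is K-stable if and only if $A(F)>S(F)$ for all $F$.
\item\label{main3} The pair is K-polystable if and only if $A(F)\geq S(F)$ for all $F$, with equality only for toric divisors $F_p$.
\end{enumerate}
\end{thm}

For the diagonals $\Delta_{ij}:=(z_i=z_j)$, the criterion takes the following form.

\begin{corollary}\label{graph_cor}
Take a connected graph on $[n]$ with edge weights $a_{ij}\in\Q_{>0}$, and set $a_{ij}:=0$ for non-edges. Assume that $(X,\sum_{i<j}a_{ij}\Delta_{ij})$ is a log Fano pair. It is K-polystable $($resp., K-semistable$)$ if and only if
\[
h_I+\frac12\sum_{i\in I,\,j\notin I}a_{ij}>1\qquad(\text{resp., }\geq1)
\]
for every $I\subset[n]$ with $|I|\geq2$ which induces a connected subgraph.
\end{corollary}

Let $u_n$ be the mean of $|x_1+\dots+x_n|$ on $[-1,1]^n$, and put
\[
a_n:=\frac{2-1/u_n}{n-1},\qquad c_n:=\frac{1+a_n}{2}.
\]

\begin{corollary}\label{disc_cor}
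Let $n\geq2$.
\begin{enumerate}
\item For $a\in(0,2/n)\cap\Q$, the pair $((\pr^1)^n,a\sum_{i<j}\Delta_{ij})$ is K-polystable $($resp., K-semistable$)$ if and only if $a<a_n$ $($resp., $a\leq a_n)$.
\item Let $D_n\subset\pr^n$ be the discriminant of binary forms of degree $n$. For $c\in(0,1/2+1/n)\cap\Q$, the pair $(\pr^n,cD_n)$ is K-polystable $($resp., K-semistable$)$ if and only if $c<c_n$ $($resp., $c\leq c_n)$.
\end{enumerate}
\end{corollary}

The two intervals consist of all positive coefficients for which the pairs are log Fano. For $n=2,3,4$, the values of $(a_n,c_n)$ are
\[
(1/2,\ 3/4),\qquad(5/13,\ 9/13),\qquad(13/42,\ 55/84).
\]
The case $n=2$ is the theorem of \cite{LS,maeda} mentioned above. Pairs with a torus action of complexity one can also be approached by equivariant methods (cf.\ \cite{IS}), but a M\"obius arrangement usually has no automorphisms. We do not treat components of higher degree.

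The proof simplifies an arbitrary valuation by two operations. One blurs the valuation in the direction of a single factor, and the other merges two factors by the Clebsch--Gordan rule. A maximal spanning tree prescribes their order. The first operation is a valuative analogue of Kiselman's attenuation of singularities \cite{kiselman}. Estimating $S$ one factor at a time goes back to Zhuang \cite{zhuang}, and we use bases compatible with two filtrations as Abban and Zhuang do \cite{AZ}. Differentiation of sections is used to bound $S$, in a different way, by Cheltsov and Ross \cite{CRo}.

In \S\ref{K_section} we collect the facts on K-stability that we need. The two operations and the main estimate are in \S\ref{val_section}, and the test divisors are studied in \S\ref{test_section}. Theorem \ref{mainthm} is proved in \S\ref{proof_section}, and the corollaries in \S\ref{cor_section}.

\section{K-stability of log Fano pairs}\label{K_section}

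A \emph{log Fano pair} is a projective klt pair $(X,\Delta)$ with $L:=-(K_X+\Delta)$ ample. For a prime divisor $F$ over $X$, let $A(F)$ be its log discrepancy with respect to $(X,\Delta)$, and put
\[
S(F):=\frac1{\vol(L)}\int_0^\infty\vol(L-xF)\,dx,\qquad
\delta(X,\Delta):=\inf_F\frac{A(F)}{S(F)}
\]
(see \cite{FO,BJ}). We call $F$ \emph{product-type} if $\ord_F$ is the valuation induced by a one-parameter subgroup of $\Aut(X,\Delta)$.

\begin{definition}
The pair is \emph{K-semistable} (resp., \emph{K-stable}) if $A(F)\geq S(F)$ (resp., $A(F)>S(F)$) for all prime divisors $F$ over $X$. It is \emph{K-polystable} if it is K-semistable and every $F$ with $A(F)=S(F)$ is product-type.
\end{definition}

\begin{remark}
These notions agree with the usual ones by \cite{vst,li,ha}. One need not restrict to dreamy divisors, since on a K-semistable pair every $F$ with $A(F)=S(F)$ is dreamy \cite[Theorem 4.1]{BX}.
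\end{remark}

\begin{thm}\label{known_thm}
\begin{enumerate}
\item\label{known1} $($\cite{BJ}$)$ Let $s_m$ be the maximum, over all bases of $H^0(X,mL)$, of the mean of $\ord_F$ on the basis. Then $s_m/m\to S(F)$ for sufficiently divisible $m\to\infty$.
\item\label{known2} $($\cite{zhuang}$)$ A product of K-polystable log Fano pairs is K-polystable.
\item\label{known3} $($\cite[Theorem 1.2]{LZ}$)$ Let $\pi\colon(X,\Delta)\to(Y,\Delta_Y)$ be a finite Galois cover of log Fano pairs with $K_X+\Delta=\pi^*(K_Y+\Delta_Y)$. One pair is K-semistable $($resp., K-polystable$)$ if and only if the other is.
\end{enumerate}
\end{thm}

The maximum in \eqref{known1} is attained by every basis compatible with the filtration of $\ord_F$. Recall also that two filtrations of a finite-dimensional vector space always have a common compatible basis.

\section{Basic operations on valuations}\label{val_section}

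\subsection{Thickening and elimination}

A \emph{valuation} of a function field $K/\Bbbk$ will mean the trivial valuation or $c\cdot\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on a smooth model $Y$. The restriction of a valuation from $K(w)$ to $K$ is again of this kind \cite[Lemma 4.1]{BHJ}.

Let $\Lambda_v\subset\Omega^1_{K/\Bbbk}$ be the module generated by all $dg/g$ over the valuation ring of $v$. For $v=c\cdot\ord_E$, it is the stalk of $\Omega^1_Y(\log E)$ at the generic point of $E$. A basis of $\Lambda_v$ induces bases for differential forms and for derivations. We define $v$ on these as the least value of a coefficient. The following facts are immediate.
\begin{itemize}
\item We have $v(dg)\geq v(g)$ and $v(\omega\wedge\omega')\geq v(\omega)+v(\omega')$.
\item A derivation $\xi$ has $v(\xi)=\min_{g\neq0}(v(\xi g)-v(g))$. If $\omega$ has top degree, then $v(\iota_\xi\omega)=v(\xi)+v(\omega)$.
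\item If a valuation $v'$ is the restriction of $v$ to a subfield, then $v(\omega)\geq v'(\omega)$ for forms $\omega$ over that subfield.
\end{itemize}

In this section, $v$ is a valuation of $K=\Bbbk(z_1,\dots,z_n)$ which is nonnegative on polynomials. We put $z_0:=0$ and $\partial_i:=\partial/\partial z_i$. The log discrepancy of $v$ on $\A^n$ is
\[
A_0(v)=v(dz_1\wedge\dots\wedge dz_n).
\]
We set $r_i(v):=-v(\partial_i)$. It is the least number $r$ such that $v(\partial_ig)\geq v(g)-r$ for all polynomials $g$.

\begin{lemma}[Thickening]\label{thick_lem}
Let $i\in[n]$, $t\in\Q_{\geq0}$ and $e:=\max\{0,r_i(v)-t\}$. The formula
\[
v'(g):=\min_{l\geq0}\bigl(v(\partial_i^lg)+lt\bigr)\qquad(g\in\Bbbk[z_1,\dots,z_n])
\]
defines a valuation with the following properties.
\begin{enumerate}
\item\label{thick1} $v(g)\geq v'(g)\geq v(g)-e\deg_{z_i}g$. In particular, $v'=v$ if $e=0$.
\item\label{thick2} $r_i(v')\leq t$, and $r_j(v')\leq r_j(v)$ for all $j$.
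\item\label{thick3} $v'(g)\geq\min\{v(g),t\}$ if $g$ is linear.
\item\label{thick4} $A_0(v)\geq A_0(v')+e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $v$ to $K(w)$ by $\tilde v(\sum g_lw^l):=\min_l(v(g_l)+lt)$. This extension is monomial with respect to $E\times\A^1+Y\times\{0\}$, where the first term is omitted if $v$ is trivial. Hence $\tilde v$ is a valuation, and a basis of $\Lambda_v$ together with $dw/w$ is a basis of $\Lambda_{\tilde v}$. By Taylor's formula, $v'=\tilde v\circ\varphi$, where $\varphi\colon K\to K(w)$ substitutes $z_i+w$ for $z_i$. So $v'$ is a valuation.

Assertions \eqref{thick1}--\eqref{thick3} follow from the formula, since $v(\partial_i^lg)\geq v(g)-l\,r_i(v)$ and the $\partial_j$ commute. Let $\omega'$ be the wedge of the $dz_j$ with $j\neq i$, and let $\omega:=dz_i\wedge\omega'$. Then $v(\omega')=v(\iota_{\partial_i}\omega)=A_0(v)-r_i(v)$. Thus
\[
A_0(v')\leq\tilde v(\varphi(\omega))=\tilde v(\omega+dw\wedge\omega')
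=\min\{A_0(v),\,t+v(\omega')\}=A_0(v)-e.\qedhere
\]
\end{proof}

\begin{lemma}[Elimination]\label{elim_lem}
Let $j\in[n]$, $i\in\{0,\dots,n\}\setminus\{j\}$ and $y:=z_j-z_i$. Assume that $v(y)\geq t\geq r_j(v)$. Let $v'$ be the restriction of $v$ to the variables other than $z_j$.
\begin{enumerate}
\item If $g=\sum_lg_ly^l$ with polynomials $g_l$ not involving $z_j$, then $v(g)\leq v'(g_l)+lt$ for every $l$.
\item $A_0(v)\geq A_0(v')+t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_l=\sum_{q\geq0}(-y)^q\,\partial_j^{l+q}g/(l!\,q!)$, and each term has value at least $v(g)-lt$. If $\omega'$ is the wedge of the differentials of the remaining variables, then $A_0(v)=v(dy\wedge\omega')\geq t+v'(\omega')$.
\end{proof}

\subsection{The effect on expected vanishing orders}

Fix $\lambda_1,\dots,\lambda_n\in\Q_{>0}$. For a multidegree $k=(k_i)$, let $V_k$ be the space of polynomials with $\deg_{z_i}\leq k_i$. Let $s(v;k)$ be the maximal mean of $v$ on a basis of $V_k$.

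Let $m$ be sufficiently divisible. For $\emptyset\neq I\subset[n]$, decompose the $\SL(2)$-module $\bigotimes_{i\in I}\Sym^{m\lambda_i}\Bbbk^2$ into irreducible summands. Choose a summand with probability proportional to its dimension, and let $k_I$ be its highest weight. Then
\begin{equation}\label{mean_eq}
\lim_{m\to\infty}\frac{\E(k_I)}{2m}=h_I .
\end{equation}
Indeed, the mean absolute value of the weights of $\Sym^k\Bbbk^2$ is $k/2+O(1)$. On the other hand, a random weight of the tensor product is a sum of independent variables, uniform on the sets $\{-m\lambda_i,-m\lambda_i+2,\dots,m\lambda_i\}$.

Let $\sI$ be a family of disjoint nonempty subsets of $[n]$, each with a chosen representative. For a valuation $v$ in the variables indexed by the representatives, put
\[
S(v;\sI):=\limsup_{m\to\infty}\frac1m\,\E\,s\bigl(v;(k_I)_{I\in\sI}\bigr),
\]
where the $k_I$ are independent. If $\sI$ consists of all singletons, we write $S(v)$. By Theorem \ref{known_thm} \eqref{known1}, this is the invariant of \S\ref{K_section} for the polarization $\mathcal O(\lambda_1,\dots,\lambda_n)$ of $(\pr^1)^n$.

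\begin{lemma}\label{S_lem}
\begin{enumerate}
\item In Lemma \ref{thick_lem}, if $i$ represents $I$, then
\[
S(v;\sI)\leq S(v';\sI)+eh_I.
\]
\item In Lemma \ref{elim_lem}, if $i=0$ and $j$ represents $J$, then
\[
S(v;\sI)\leq S(v';\sI\setminus\{J\})+th_J.
\]
\item In Lemma \ref{elim_lem}, let $i,j$ represent $I,J$. Let $\sI'$ be obtained by replacing $I,J$ with $I\cup J$, represented by $i$. Then
\[
S(v;\sI)\leq S(v';\sI')+t(h_I+h_J-h_{I\cup J}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a basis of $V_k$ compatible with $v$ and with $\deg_{z_i}$. The mean of $\deg_{z_i}$ on it is $k_i/2$. Hence $s(v';k)\geq s(v;k)-ek_i/2$. Take expectations and use \eqref{mean_eq}.

(2), (3) Take a basis of $V_k$ compatible with $v$ and with the order of divisibility by $y$. An element $g$ of order $l$ satisfies $v(g)\leq v'(g_l)+lt$. In case (2), the $g_l$ form, for each $0\leq l\leq k_j$, a basis of the space with the remaining degrees. The mean of $l$ is $k_j/2$, which gives (2).

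In case (3), we have $0\leq l\leq\min\{k_i,k_j\}$. The $g_l$ form a basis of the space in which $z_j$ is omitted and the degree in $z_i$ is $k_i+k_j-2l$. The proportion of basis elements of order $l$ is therefore
\[
\frac{k_i+k_j-2l+1}{(k_i+1)(k_j+1)}.
\]
By the Clebsch--Gordan rule, $k_I+k_J-2l$ then has the same law as $k_{I\cup J}$. In particular, $\E(l)=\E(k_I+k_J-k_{I\cup J})/2$. Now (3) follows from \eqref{mean_eq}.
\end{proof}

\subsection{The estimate along a tree}

Let $T$ be a tree with vertices $0,\dots,n$. Suppose that each edge $\{i,j\}$ has a weight $d_{ij}\in\Q_{\geq0}$ with $v(z_i-z_j)\geq d_{ij}$. For $t>0$, remove the edges of weight less than $t$. Let $P_t\cup\{0\}$, with $P_t\subset[n]$, be the component of $0$, and let $\sB_t$ be the set of the other components. Put $\sB:=\bigcup_{t>0}\sB_t$. For $I\in\sB$, let $\ell_I>0$ be the length of the interval $U_I:=\{t>0\mid I\in\sB_t\}$. It is infinite exactly when $|I|=1$.

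\begin{proposition}\label{tree_prop}
There are real numbers $0\leq e_I\leq\ell_I$ $(I\in\sB)$ such that
\begin{align}
A_0(v)&\geq\int_0^\infty\Bigl(|P_t|+\sum_{I\in\sB_t}(|I|-1)\Bigr)dt+\sum_{I\in\sB}e_I,\label{A_eq}\\
S(v)&\leq\int_0^\infty\Bigl(\frac{\lambda_{P_t}}2+\sum_{I\in\sB_t}\Bigl(\frac{\lambda_I}2-h_I\Bigr)\Bigr)dt+\sum_{I\in\sB}e_Ih_I.\label{S_eq}
\end{align}
They have the following further property. Suppose that $[n]\in\sB$ and $e_I=0$ for all $I\neq[n]$. Then $e_{[n]}=\max\{0,r_i(v|_{\Bbbk(z_i)})-d\}$ for some $i$, where $d$ is the weight of the only edge at $0$.
\end{proposition}

\begin{proof}
Let $d(i,j)$ be the least weight on the path from $i$ to $j$. We insert the edges of $T$ one by one, in nonincreasing order of weight. At each stage every component has a representative, and the component of $0$ is represented by $0$. We keep a valuation $v^*$ in the variables of the nonzero representatives which satisfies:
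\begin{itemize}
\item[(a)] $v^*(z_i-z_j)\geq d(i,j)$ for distinct representatives $i,j$;
\item[(b)] $r_i(v^*)\leq d'$ if $i\neq0$ represents a component created by an edge of weight $d'$.
\end{itemize}
At the start, $v^*:=v$ has these properties.

Let the next edge have weight $d$ and join the components $I,J$ with representatives $i,j$, where $j\neq0$. Then $d(i,j)=d$. Apply Lemma \ref{thick_lem} with $t=d$ to $z_j$, and then to $z_i$ if $i\neq0$. Call the resulting constants $e_J$ and $e_I$. The path between any two current representatives contains an edge of weight at most $d$. So (a) is preserved by Lemma \ref{thick_lem} \eqref{thick3}, and (b) is preserved by Lemma \ref{thick_lem} \eqref{thick2}. We may now eliminate $z_j$ by Lemma \ref{elim_lem} with $t=d$, and let $i$ represent $I\cup J$. Restriction does not increase the numbers $r_k$. Hence (a) and (b) hold at the next stage.

Suppose that a component $I\not\ni0$ is created at weight $d'$ and absorbed at weight $d$. By (b), $e_I\leq d'-d$. Thus either $I\in\sB$ and $e_I\leq\ell_I$, or $d'=d$ and $e_I=0$.

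At the end no variable is left. Adding the inequalities for $A_0$ gives $A_0(v)\geq\sum d_{ij}+\sum e_I$. This is \eqref{A_eq}, since the integrand there counts the edges of weight at least $t$.

The integrand in \eqref{S_eq} equals $\lambda_{[n]}/2-\sum_{I\in\sB_t}h_I$. It vanishes for large $t$, because $h_{\{i\}}=\lambda_i/2$. Inserting an edge increases it by $h_J$ if $i=0$, and by $h_I+h_J-h_{I\cup J}$ otherwise. So \eqref{S_eq} is the sum of the inequalities of Lemma \ref{S_lem}. The last assertion holds because a thickening with $e=0$ does not change the valuation.
\end{proof}

The bound $e_I\leq\ell_I$ is essential below, since $h_I$ can be much larger than $1$.

\section{Test divisors}\label{test_section}

From now on, $\Delta$ is a M\"obius arrangement on $X=(\pr^1)^n$, and $(X,\Delta)$ is a log Fano pair.

\begin{proposition}\label{table_prop}
The formulas \eqref{table} and \eqref{table2} hold.
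\end{proposition}

\begin{proof}
Let $F=F_{p;C_1,\dots,C_s}$ and $v:=\ord_F$. We use the coordinates of Definition \ref{test_dfn}. Then $A_0(v)=|I|+\sum_l(|I_l|-1)$. A component $D$ has $v(D)>0$ exactly when it contains $\pi_I^{-1}(p)$. Its equation is then $z_i$, or $z_j-cz_i+c'z_iz_j$ with $c\neq0$. We get $v(D)=2$ if $i,j$ lie in the same $I_l$ and $c=1$, that is, if $D$ contains $C_l$ or is tangent to it at $p_l$. Otherwise $v(D)=1$. This gives $A(F)$. The formula for $A(F_C)$ is clear.

Next we bound $S$ from below. Let $J\subset[n]$ with $|J|\geq 2$. An irreducible summand of $\bigotimes_{i\in J}\Sym^{m\lambda_i}\Bbbk^2$ with highest weight $k$ contains a nonzero translation-invariant homogeneous polynomial of degree $\nu:=(m\lambda_J-k)/2$. This polynomial vanishes to order $\nu$ along the diagonal. Since $\SL(2)$ preserves the diagonal, the whole summand vanishes to order at least $\nu$ there. By \eqref{mean_eq}, the mean of $\nu/m$ tends to $\lambda_J/2-h_J$. This gives the lower bound for $S(F_C)$.

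For $F$, choose homogeneous bases of these summands for each $J=I_l$, and monomials in the other variables. A basis element of degree $q$ in the variables of $I_l$ has value at least $q+\nu$, and the mean of $q$ is $m\lambda_{I_l}/2$. The products of these elements give the lower bound for $S(F)$.

For the upper bounds we use Proposition \ref{tree_prop}. For $F_C$, join the elements of $I$ by a path with weights $1$. For $F$, join each $j\in I_l\setminus\{i_l\}$ to $i_l$ with weight $2$, and join the remaining elements of $I$ to $0$ with weight $1$. In both cases, complete the graph to a tree by edges of weight $0$. The integral in \eqref{A_eq} equals $A_0(v)$, so all the numbers $e_J$ vanish. Then \eqref{S_eq} is the required bound.
\end{proof}

\begin{lemma}\label{product_lem}
A test divisor is product-type if and only if it is a toric divisor $F_p$.
\end{lemma}

\begin{proof}
A one-parameter subgroup of $\Aut(X)$ lies in $\PGL(2)^n$. Its valuation $v$ is monomial in suitable affine coordinates, with weights $\rho_i\geq0$. So $\rho_i=\max_{q\in\pr^1}v((z_i=q))$ and $A_0(v)=\sum\rho_i$. Among the test divisors, only the $F_p$ satisfy this equality. For them, $\rho_i=1$ on $I$ and $\rho_i=0$ outside $I$. The assertion follows.
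\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof_section}

Let $\gamma$ be the right-hand side in \eqref{main1}, and put $b:=A-\gamma S$. Then $b\geq0$ on the test divisors, and $\min\{1,\delta(X,\Delta)\}\leq\gamma$. The conditions in \eqref{main2} and \eqref{main3} are necessary, by the definitions and Lemma \ref{product_lem}. Take any prime divisor $F$ over $X$ and put $v:=\ord_F$. We show that $b(F)\geq0$, and then examine the case of equality.

\textbf{Step 1.} We choose a tree. Put $\rho_i:=\max_{q\in\pr^1}v((z_i=q))$. At most one $q$ gives a positive value. Form a multigraph $\Gamma$ on $\{0,\dots,n\}$ as follows. It has an edge $\{0,i\}$ of weight $\rho_i$ for each $i$, and an edge $\ind D$ of weight $v(D)$ for each component $D$ with $|\ind D|=2$.

Run through the edges in nonincreasing order of weight, taking those at $0$ first in case of ties. Keep an edge when it creates no cycle. This gives a spanning tree $T$ whose edges of weight zero all contain $0$. For every $t>0$, the edges of weight at least $t$ define the same components in $T$ and in $\Gamma$.

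Each component of $T\setminus\{0\}$ is joined to $0$ by a single edge $\{0,i\}$. Choose the affine coordinate $z_i$ with $v(z_i)=\rho_i$. Transport it along that component, so that the divisors corresponding to its edges become diagonals. These divisors contain the center of $v$, so the center meets $\A^n$. Hence Proposition \ref{tree_prop} applies, and we use its notation. For $I\in\sB$ with $|I|\geq2$, the diagonal $C_I\subset X_I$ is a line of $\Delta$.

If $D=(z_j=g(z_i))$, then $(z_j=g(q))$ contains the scheme $D\cap(z_i=q)$. Thus $\rho_j\geq\min\{\rho_i,v(D)\}$. It follows that
\[
P_t=\{i\mid\rho_i\geq t\},
\]
and that $\rho_i$ takes a constant value $\rho_I<t$ on each $I\in\sB_t$. If $P_t\neq\emptyset$, the center of $v$ maps to a point $p_t\in X_{P_t}$. Terms involving $p_t$ are understood to be zero when $P_t=\emptyset$.

\textbf{Step 2.} We bound $v(\Delta)$. Let $I\in\sB$ with $|I|\geq2$. If $\rho_I>0$, the center of $v$ maps to a point $p_I\in C_I$, and we put $\tau_I:=\tau_{C_I,p_I}$. Otherwise we put $\tau_I:=0$. Let $\tau_I(t):=\tau_I$ for $t\leq2\rho_I$, and $\tau_I(t):=0$ for $t>2\rho_I$.

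Let $D$ be a component with $v(D)\geq t>0$. If $\ind D\subset P_t$, then $D$ is counted in $m_{p_t}$. Otherwise $\ind D=\{i,j\}\subset I$ for some $I\in\sB_t$. Let $f(z_i,z_j)$ be the equation of $D$. Since $v(z_j-z_i)\geq t$, we have $v(f(z_i,z_i))\geq t>\rho_I$. The polynomial $f(z,z)$ has degree at most two. So either it is zero and $D$ contains $C_I$, or it has a double root at the center and $t\leq2\rho_I$. In the latter case $D$ is counted in $\tau_I(t)$. Therefore
\begin{equation}\label{D_eq}
v(\Delta)\leq\int_0^\infty\Bigl(m_{p_t}+\sum_{I\in\sB_t,\ |I|\geq2}\bigl(m_{C_I}+\tau_I(t)\bigr)\Bigr)dt.
\end{equation}

\textbf{Step 3.} We combine the estimates. For $I\in\sB$, set
\[
\alpha_I:=|I|-m_{C_I}-\lambda_I/2,\qquad \kappa_I:=|I|-m_{C_I}-\gamma\lambda_I/2,
\]
where $m_{C_I}:=0$ and $\tau_I:=0$ if $|I|=1$. By the definition of $\lambda_i$,
\begin{equation}\label{alpha_eq}
2\alpha_I=\sum_Da_D\,|I\cap\ind D|,
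\end{equation}
where $D$ runs through the components not counted in $m_{C_I}$. A component counted in $\tau_I$ contributes $2a_D$ to this sum. Since $\gamma\leq1$, we obtain
\[
\kappa_I\geq\alpha_I\geq\tau_I\geq0.
\]

For $|I|\geq2$, put $b_I:=b(F_{C_I})$ and $x_I:=e_I/\ell_I\in[0,1]$. By \eqref{table}, $1-\gamma h_I=\kappa_I-b_I$. For $|I|=1$, we have $1-\gamma h_I=\kappa_I$. Hence \eqref{A_eq}, \eqref{S_eq} and \eqref{D_eq} give
\begin{equation}\label{b_eq}
b(F)\geq\int_0^\infty b(F_{p_t})\,dt+\sum_{|I|=1}e_I\kappa_I+\sum_{|I|\geq2}\int_{U_I}g_I(t)\,dt,
\end{equation}
where the sums are over $I\in\sB$ and
\[
g_I(t):=(1-x_I)\bigl(b_I-\tau_I(t)\bigr)+x_I\bigl(\kappa_I-\tau_I(t)\bigr).
\]
Note that $g_I(t)\geq g_I^-(t):=\min\{0,b_I-\tau_I(t)\}$.

\textbf{Step 4.} We absorb the negative terms. For $s>0$, let
\[
\sC_s:=\{I\in\sB\mid |I|\geq2,\ b_I<\tau_I,\ s\leq\rho_I,\ I\in\sB_{s+\rho_I}\}.
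\]
Its members are subsets of $P_s$. Two members which meet have the same $\rho_I$. They then belong to the same $\sB_t$ and so coincide. Thus, if $P_s\neq\emptyset$, the point $p_s$ and the lines $C_I$ $(I\in\sC_s)$ define a test divisor $G_s$. By \eqref{table2},
\[
b(G_s)=b(F_{p_s})+\sum_{I\in\sC_s}(b_I-\tau_I).
\]
We put $b(G_s):=0$ if $P_s=\emptyset$. Since $b_I\geq0$ and $U_I\subset(\rho_I,\infty)$, the substitutions $t=s+\rho_I$ give
\[
\sum_{|I|\geq2}\int_{U_I}g^-_I(t)\,dt=\int_0^\infty\sum_{I\in\sC_s}(b_I-\tau_I)\,ds.
\]
So \eqref{b_eq} can be rewritten as
\begin{equation}\label{final_eq}
b(F)\geq\int_0^\infty b(G_s)\,ds+\sum_{|I|=1}e_I\kappa_I+\sum_{|I|\geq2}\int_{U_I}\bigl(g_I-g_I^-\bigr)\,dt.
\end{equation}
Every term on the right is nonnegative. This proves \eqref{main1}.

\textbf{Step 5.} Assume from now on that the condition in \eqref{main3} holds and that $b(F)=0$. Then $\gamma=1$, $\kappa_I=\alpha_I$ and $b_I>0$. All terms in \eqref{final_eq} vanish, and \eqref{A_eq} is an equality.

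Suppose first that $b>0$ on all test divisors. Then $P_s=\emptyset$ for all $s$, so all $\rho_i$ and $\tau_I$ vanish. Moreover, $\alpha_I\geq b(F_p)>0$ for $p\in C_I$, where $C_I:=X_I$ if $|I|=1$. Hence $g_I>0=g_I^-$. So $\sB$ consists of singletons, and all $e_I$ vanish. Now \eqref{A_eq} gives $A_0(v)=0$, which is absurd. This proves \eqref{main2}.

\textbf{Step 6.} We prove \eqref{main3}. The pair $(X,\Delta)$ is the product of the pairs belonging to the connected components of $\Gamma\setminus\{0\}$. Each of them inherits the condition in \eqref{main3}. By Theorem \ref{known_thm} \eqref{known2}, we may assume that $\Gamma\setminus\{0\}$ is connected.

For almost all $s$ with $P_s\neq\emptyset$, we have $G_s=F_{p_s}$, and this divisor is toric. The corresponding $\G_m$-action preserves each component of $\Delta$. So no component has one index in $P_s$ and the other outside, and therefore $P_s=[n]$. Hence all $\rho_i$ have the same value $\rho$. If $\rho>0$, then every component with two indices has the form $(z_j=cz_i)$ in coordinates linearizing the action, so no tangency occurs. Thus $\tau_I=0$ for all $I$, whether or not $\rho>0$.

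Let $I\in\sB$ with $|I|\geq2$. Then $0=g_I=(1-x_I)b_I+x_I\alpha_I$, so $x_I=1$ and $\alpha_I=0$. By \eqref{alpha_eq} and connectedness, $\alpha_I=0$ forces $I=[n]$. Likewise, $e_I=0$ for every singleton $I\neq[n]$.

If $[n]\in\sB$, the last assertion of Proposition \ref{tree_prop} now applies. We have $r_i(v|_{\Bbbk(z_i)})=\rho_i=\rho$, and the edge at $0$ has weight $\rho$. So $e_{[n]}=0$. For $n\geq2$, this contradicts $x_{[n]}=1$.

Consequently, $\sB$ consists of singletons and all $e_I$ vanish. Equality in \eqref{A_eq} reads $A_0(v)=n\rho$. Thus $\rho>0$, the center of $v$ is a point $p\in X$, and $F_p$ is toric. Let $Y$ be the blowup of $X$ at $p$. Then $v(F_p)=\rho$, and the log discrepancy of $v$ with respect to $(Y,F_p)$ is $A_0(v)-n\rho=0$. Since $(Y,F_p)$ is plt, $F=F_p$. By Lemma \ref{product_lem}, $F$ is product-type. This finishes the proof of Theorem \ref{mainthm}. \qed

\section{Proofs of Corollaries \ref{graph_cor} and \ref{disc_cor}}\label{cor_section}

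In this section we write $\beta:=A-S$.

\begin{proof}[Proof of Corollary \ref{graph_cor}]
The lines of $\Delta$ are the diagonals $C\subset X_I$ for the sets $I$ in the statement, and there are no tangencies. Put $a(I):=\sum_{i\in I,\,j\notin I}a_{ij}$. By \eqref{table},
\[
\beta(F_C)=h_I+\tfrac12a(I)-1,\qquad \beta(F_p)\geq\tfrac12a(I)\quad(p\in X_I).
\]
If $\beta(F_p)=0$, then $I=[n]$ and $p$ lies on every component of $\Delta$. So $p$ lies on the small diagonal, and $F_p$ is toric. Finally, $\beta(F_{p;C_1,\dots,C_s})=\beta(F_p)+\sum_l\beta(F_{C_l})$ by \eqref{table2}. Now apply Theorem \ref{mainthm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{disc_cor}]
(1) All $\lambda_i$ are equal to $\lambda:=2-(n-1)a>0$. By Jensen's inequality, $u_k\geq u_2=2/3$ for $k\geq2$. For $2\leq|I|=k<n$, we get
\[
h_I+\frac{k(n-k)a}2-1\geq\lambda u_k+\frac{(n-1)a}2-1=\lambda\Bigl(u_k-\frac12\Bigr)>0.
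\]
So only $I=[n]$ matters in Corollary \ref{graph_cor}. Its inequality is $\lambda u_n>1$ (resp., $\geq1$), that is, $a<a_n$ (resp., $a\leq a_n$).

(2) The quotient $\pi\colon(\pr^1)^n\to\pr^n$ by the symmetric group satisfies
\[
\pi^*(K_{\pr^n}+cD_n)=K_{(\pr^1)^n}+(2c-1)\sum_{i<j}\Delta_{ij}.
\]
For $c\geq1/2$, the assertion follows from (1), the K-polystability of $(\pr^1)^n$, and Theorem \ref{known_thm} \eqref{known3}.

Let $0<c<1/2$. For a fixed prime divisor $F$ over $\pr^n$, the number $\beta(F)$ is an affine function of the coefficient of $D_n$. It is nonnegative at $0$, since $\pr^n$ is K-semistable, and it is nonnegative at $1/2$. Hence it is nonnegative at $c$. If it vanishes at $c$, then it vanishes at $1/2$. In that case $F$ is induced by a one-parameter subgroup of $\Aut(\pr^n,D_n)$.
\end{proof}

\begin{example}
Let $\Delta=aC+a'C'$ be a log Fano boundary on $\pr^1\times\pr^1$, where $C\neq C'$ are smooth curves of bidegree $(1,1)$ and $a,a'>0$. Then
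\[
\beta(F_C)=\frac{1-2a+a'}{3}.
\]
Moreover, $\beta(F_p)\geq0$ for all $p$, with equality exactly for $p\in C\cap C'$.

If $C$ and $C'$ are transversal, then $(\pr^1\times\pr^1,C+C')$ is asymptotically log del Pezzo in the sense of \cite{CR}. Both intersection points give toric divisors. So $(\pr^1\times\pr^1,\Delta)$ is K-polystable if and only if
\[
\frac12<\frac{1-a}{1-a'}<2.
\]

If $C$ and $C'$ are tangent at $p$, then $F_p$ is not toric, and $\beta(F_{p;C})=(1-2a-2a')/3$. The pair is never K-polystable, and it is K-semistable if and only if $a+a'\leq1/2$. For $a=a'=1/3$, the only destabilizing test divisors are weighted blowups. So these cannot be omitted from Theorem \ref{mainthm}.
\end{example}

\begin{thebibliography}{LXZ22}

\bibitem[AZ22]{AZ} H.\ Abban and Z.\ Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math.\ Pi \textbf{10} (2022).

\bibitem[BHJ17]{BHJ} S.\ Boucksom, T.\ Hisamoto and M.\ Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann.\ Inst.\ Fourier \textbf{67} (2017).

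\bibitem[BJ20]{BJ} H.\ Blum and M.\ Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv.\ Math.\ \textbf{365} (2020).

\bibitem[BX19]{BX} H.\ Blum and C.\ Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann.\ of Math.\ \textbf{190} (2019).

\bibitem[CRo26]{CRo} I.\ Cheltsov and J.\ Ross, \emph{K-stability of moduli spaces of rank-two bundles over curves}, arXiv:2612.49442.

\bibitem[CRu15]{CR} I.\ Cheltsov and Y.\ Rubinstein, \emph{Asymptotically log Fano varieties}, Adv.\ Math.\ \textbf{285} (2015).

\bibitem[FO18]{FO} K.\ Fujita and Y.\ Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math.\ J.\ \textbf{70} (2018).

\bibitem[Fuj19a]{vst} K.\ Fujita, \emph{A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J.\ Reine Angew.\ Math.\ \textbf{751} (2019).

\bibitem[Fuj19b]{maeda} K.\ Fujita, \emph{On K-polystability for log del Pezzo pairs of Maeda type}, arXiv preprint, July 2019.

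\bibitem[Fuj21]{ha} K.\ Fujita, \emph{K-stability of log Fano hyperplane arrangements}, J.\ Algebraic Geom.\ \textbf{30} (2021).

\bibitem[IS17]{IS} N.\ Ilten and H.\ S\"u\ss, \emph{K-stability for Fano manifolds with torus action of complexity $1$}, Duke Math.\ J.\ \textbf{166} (2017).

\bibitem[Kis94]{kiselman} C.\ O.\ Kiselman, \emph{Attenuating the singularities of plurisubharmonic functions}, Ann.\ Polon.\ Math.\ \textbf{60} (1994).

\bibitem[Li17]{li} C.\ Li, \emph{K-semistability is equivariant volume minimization}, Duke Math.\ J.\ \textbf{166} (2017).

\bibitem[LS14]{LS} C.\ Li and S.\ Sun, \emph{Conical K\"ahler--Einstein metrics revisited}, Comm.\ Math.\ Phys.\ \textbf{331} (2014).

\bibitem[LXZ22]{LXZ} Y.\ Liu, C.\ Xu and Z.\ Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann.\ of Math.\ \textbf{196} (2022).

\bibitem[LZ22]{LZ} Y.\ Liu and Z.\ Zhu, \emph{Equivariant K-stability under finite group action}, Internat.\ J.\ Math.\ \textbf{33} (2022).

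\bibitem[Zhu20]{zhuang} Z.\ Zhuang, \emph{Product theorem for K-stability}, Adv.\ Math.\ \textbf{371} (2020).

\end{thebibliography}

\end{document}
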